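\documentclass[11pt, reqno]{amsart}

\numberwithin{equation}{section}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\dv}{div}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Hall MHD with 2D variables]{On the planar magnetic field and a short proof of global existence for the $2\frac12$D Hall magnetohydrodynamic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bae, Kang and Shin proved that the Hall MHD and the electron MHD with 2D variables have a global solution when the third component of the initial current density is small enough. We give a short proof of their theorem. The planar magnetic field solves a linear equation driven by the electron velocity, so the linear Gr\"onwall inequality keeps its $L^4$ norm small. This takes the place of the logarithmic Sobolev inequality and the nonlinear differential inequality of the original proof. The argument also improves the smallness threshold from a double exponential to a single one, and it admits data whose current density is not small.
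\end{abstract}

\maketitle

%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%

This paper concerns the incompressible Hall magnetohydrodynamic equations (Hall MHD) with viscosity $\nu>0$ and resistivity $\eta>0$:
\begin{subequations}\label{HMHD}
\begin{align}
&\partial_t u-\nu\Delta u+u\cdot\nabla u+\nabla P=J\times B,\label{HMHD a}\\
&\partial_t B-\eta\Delta B+u\cdot\nabla B-B\cdot\nabla u+\nabla\times(J\times B)=0,\label{HMHD b}\\
&\dv u=\dv B=0.
\end{align}
\end{subequations}
Here $u$ is the velocity, $P$ the pressure, $B$ the magnetic field and $J=\nabla\times B$ the current density. We write $\omega=\nabla\times u$. The model goes back to \cite{Lighthill}. We treat the $2\frac12$D case, in which $u$ and $B$ have three components but depend only on $t$ and $x\in\mathbb{R}^2$. Thus $\partial_3=0$, and $\widetilde f=(f^1,f^2)$ denotes the planar part of a field $f$. The electron MHD is \eqref{HMHD b} with $u\equiv0$ and $\dv B=0$.

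Global regularity for general data is, as far as we know, open for both systems. Local solutions and blow-up criteria are studied in \cite{BK,CDL,CL,Dai,RY}, partial regularity in \cite{CW}, and global solutions with a magnetic field that is small in $H^1$ in \cite{BK,DT,Tan}. See \cite{JS} for recent work on small data and eventual regularity. Bae, Kang and Shin \cite{BKS} showed that it is enough for the single component $J_0^3=\partial_1B_0^2-\partial_2B_0^1$ to be small. Our purpose is to simplify their proof, which is the only one known to us.

\subsection{Global existence with small $J_0^3$}

We use the quantities of \cite{BKS}, writing $K$ for the large absolute constant in them:
\begin{align*}
\cE_0&=\|u_0\|_{L^2}^2+\|B_0\|_{L^2}^2,\qquad
\cE_2=\Big(\|B_0+\omega_0\|_{L^2}^2+K\cE_0\frac{(\nu-\eta)^2}{\nu\eta}\Big)e^{K\cE_0/\nu^2}+\cE_0,\\
a&=\frac{\cE_0}{\nu\eta},\qquad A=\frac{\cE_2}{\eta\min(\nu,\eta)},\qquad
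\cH_1=\big(\|\nabla B_0\|_{L^2}^2+K\cE_0A\big)e^{Ka},\qquad \cS=\frac{\cH_1}{\eta^2}+a,\\
\cH_2&=\Big(\|B_0\|_{H^2}^2+K\cE_0A+\frac{K\cE_0\cE_2^2}{\eta^4}\Big)\exp\Big(KA+\frac{K\cH_1^2}{\eta^4}\Big)+\|u_0\|_{L^2}^2 .
\end{align*}
Note that $a\le A$ and $\cH_1\le\cH_2$. For the electron MHD we replace $u_0$, $\cE_0$, $\cE_2$, $a$ and $A$ by $0$, so that $\cS=\eta^{-2}\|\nabla B_0\|_{L^2}^2$ and $\cH_2=\|B_0\|_{H^2}^2e^{K\cS^2}$. The following statement then covers both Theorem 1.3 and Theorem 1.4 of \cite{BKS}.

\begin{theorem}[\cite{BKS}]\label{thm:main}
There are absolute constants $K_0,\epsilon>0$ with the following property. Let $K\ge K_0$ and $\nu,\eta>0$, and let $u_0,B_0\in H^2(\mathbb{R}^2)$ be divergence-free. If
\begin{equation}\label{small J}
\Psi:=\|J_0^3\|_{L^2}^{2\exp(-K\cS)}\,e^{K\cS(1+\ln\cH_2)_+}\le\epsilon\eta^2,
\end{equation}
then \eqref{HMHD} has a unique solution $(u,B)\in C([0,\infty);H^2(\mathbb{R}^2))$, and for all $t\ge0$
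\begin{gather}
\|B(t)\|_{H^2}^2+\eta\int_0^t\|\nabla B\|_{H^2}^2\,d\tau\le\cH_2,\label{H2}\\
\|J^3(t)\|_{L^2}^2\le\Psi.\label{J bound}
\end{gather}
The same holds for the electron MHD.
\end{theorem}

\begin{remark}
We have made two conventions of \cite{BKS} explicit.
\begin{enumerate}
\item The positive part is not written in \cite{BKS}, where the proof tacitly takes $1+\ln\cH_2\ge0$. It cannot be dropped. Multiplying $u,B,\nu,\eta$ by $\lambda$ and rescaling time fixes $\cS$ and multiplies $\cH_2$, $\|J_0^3\|_{L^2}^2$ and $\eta^2$ by $\lambda^2$. Without the positive part, $\Psi$ would be $o(\lambda^2)$ as $\lambda\to0$. Then \eqref{small J} would hold for small $\lambda$, while \eqref{J bound} would fail at $t=0$ whenever $J^3_0\neq0$.
\item The two terms in \eqref{H2} are evaluated at the same $t$, as Gr\"onwall's inequality gives them in \cite{BKS}. Taking their suprema separately costs a factor of at most $2$.
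\end{enumerate}
\end{remark}

\subsection{Global existence with small planar field}

We obtain Theorem \ref{thm:main} from a criterion which is both more general and easier to prove.

\begin{theorem}\label{thm:L4}
There are absolute constants $K_0,\epsilon_0>0$ such that, for $K\ge K_0$ and data as above, the condition
\begin{equation}\label{small L4}
\min\Big\{\cH_1^3,\ \|\tB_0\|_{L^4}^4\,\cH_2\,e^{K\cS}\Big\}\le\epsilon_0\eta^6
\end{equation}
implies that the Hall MHD, or the electron MHD, has a unique solution in $C([0,\infty);H^2(\mathbb{R}^2))$. This solution satisfies \eqref{H2}.
\end{theorem}

The idea is as follows. With the electron velocity $v=u-J$, the planar part of \eqref{HMHD b} reads
\begin{equation}\label{planar}
\partial_t\tB-\eta\Delta\tB+v\cdot\nabla\tB=\tB\cdot\nabla\widetilde v .
\end{equation}
This equation is linear in $\tB$, and $\|\tB\|_{L^4}$ grows at most by the factor $\exp(C\eta^{-1}\int\|\nabla v\|_{L^2}^2\,d\tau)$. While $\tB$ is small in $L^\infty$, the resistivity absorbs the Hall term, and we obtain bounds for this integral and for $\|B\|_{H^2}$. Interpolation between $L^4$ and $H^2$ then shows that $\tB$ stays small in $L^\infty$.

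\begin{remark}
\leavevmode
\begin{enumerate}
\item The proof in \cite{BKS} follows $\|J^3\|_{L^2}$ instead. That norm just fails to control $\|\tB\|_{L^\infty}$, which leads to a logarithmic Sobolev inequality of the type of \cite{BG} and to a nonlinear differential inequality. The proof also uses a commutator identity for the stream function, and a vorticity bound derived from the div-curl lemma and Hardy--BMO duality. We need none of these tools. Apart from the energy identity, every estimate in the proof of Theorem \ref{thm:L4} is an instance of Lemma \ref{lem:basic} below. The norm $\|J^3(t)\|_{L^2}$ plays no role in the existence proof, and we bound it afterwards.
\item Since $\|\tB_0\|_{L^4}^4\le C\cH_2\|J_0^3\|_{L^2}^2$, condition \eqref{small L4} holds if $C\|J_0^3\|_{L^2}^2\le\epsilon_0\eta^6\cH_2^{-2}e^{-K\cS}$. The threshold in \eqref{small J} is doubly exponential in $\cS$.
\item Condition \eqref{small L4} allows $J_0^3$ to be large. Take $u_0=0$ and $B_0=N^{-1/2}\sum_{n=1}^Ng(\cdot-x_n)$, where $g\in C_c^\infty$ is any planar divergence-free field and the translates have disjoint supports. Then $\cS$, $\cH_2$ and $\|J_0^3\|_{L^2}$ do not depend on $N$, while $\|\tB_0\|_{L^4}^4=N^{-1}\|g\|_{L^4}^4$.
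\item From \cite{BKS} we keep the continuity argument through $H^1$ and $H^2$ bounds, and the control of $\nabla^2u$ by the magneto-vorticity $B+\omega$, which also appears in \cite{CW,DT}. The cancellation \eqref{cancel} is from \cite{CDL}. The electron velocity is classical and is used in \cite{DT}. Estimating $|f|^{p/2}$ in $L^2$ is a standard device for vorticity equations \cite{BdV}, and the logarithmic choice of $p$ in Section \ref{sec:J} is in the spirit of \cite{Yudovich}. Our contribution is to close the argument with the $L^p$ norms of $\tB$.
\end{enumerate}
\end{remark}

%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%

The letters $C$ and $c$ denote positive absolute constants. In particular, they do not depend on $K$ or on the exponent $p$, and $K_0$ is chosen large in terms of them. We write $\int=\int_{\mathbb{R}^2}dx$, $\|\cdot\|_p=\|\cdot\|_{L^p}$ and $\|\cdot\|=\|\cdot\|_{L^2}$, and we set $\|f\|_{H^k}^2=\sum_{i\le k}\|\nabla^if\|^2$. Repeated indices are summed. A divergence-free field satisfies $\|\nabla\times f\|=\|\nabla f\|$. In particular $\|J^3\|=\|\nabla\tB\|$.

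We quote the local theory from \cite{BK}; see also \cite[Theorem 1.1]{Dai} for general $\nu$ and $\eta$. For divergence-free $H^2$ data, each system has a unique solution in $C([0,T];H^2)$, where $T>0$ depends only on $\nu$, $\eta$ and a bound for the $H^2$ norm of the data. The solution belongs to $L^2(0,T;H^3)$. Its time derivative is therefore in $L^2(0,T;H^1)$, which justifies the computations below. If the maximal existence time $T^*$ is finite, the $H^2$ norm is unbounded on $[0,T^*)$. The energy identity for \eqref{HMHD} is
\begin{equation}\label{energy}
\|u(t)\|^2+\|B(t)\|^2+2\int_0^t\big(\nu\|\nabla u\|^2+\eta\|\nabla B\|^2\big)\,d\tau=\cE_0 .
\end{equation}

We use two classical Gagliardo--Nirenberg inequalities, for $4\le p<\infty$:
\begin{subequations}
\begin{align}
\|f\|_p&\le C\sqrt p\,\|f\|^{2/p}\|\nabla f\|^{1-2/p},\label{GN1}\\
\|f\|_\infty&\le2\|f\|_p^{p/(p+2)}\|\Delta f\|^{2/(p+2)}.\label{GN2}
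\end{align}
\end{subequations}
Global existence needs only $p=4$, for which \eqref{GN1} is Ladyzhenskaya's inequality. We recall why the constants are as stated (see also \cite{Ozawa}). For $s>0$ and $\frac1q=\frac12-\frac1p$, the $L^q$ norm of $(s+|\xi|^2)^{-1/2}$ equals $(\pi(p-2)/2)^{1/q}s^{-1/p}$. So the Hausdorff--Young and H\"older inequalities give $\|f\|_p\le C\sqrt p\,s^{-1/p}(s\|f\|^2+\|\nabla f\|^2)^{1/2}$. Next, $f=e^{s\Delta}f-\int_0^se^{\tau\Delta}\Delta f\,d\tau$ gives $\|f\|_\infty\le s^{-1/p}\|f\|_p+s^{1/2}\|\Delta f\|$. In each case we choose $s$ to balance the two terms.

If $\dv w=0$, two integrations by parts give
\begin{equation}\label{transport}
\Big|\int(w\cdot\nabla f)\cdot\Delta f\Big|=\Big|\int(\partial_lw\cdot\nabla\partial_lf)\cdot f\Big|\le\|f\|_\infty\|\nabla w\|\|\nabla^2f\|.
\end{equation}
For $|\alpha|=k\le2$, the left side below equals $|\int\partial^\alpha(J\times B)\cdot\partial^\alpha J|$, and $(\partial^\alpha J\times B)\cdot\partial^\alpha J=0$. Hence it vanishes for $k=0$, and
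\begin{equation}\label{cancel}
\Big|\int\partial^\alpha\nabla\times(J\times B)\cdot\partial^\alpha B\Big|\le C\|\nabla B\|_4\|\nabla^kB\|_4\|\nabla^{k+1}B\|,\qquad k=1,2.
\end{equation}

Finally, we record the two-dimensional energy estimate in the form in which we use it.

\begin{lemma}\label{lem:basic}
Let $\kappa>0$, and let $W\in L^2(0,T;H^1)$ with $\partial_tW\in L^2(0,T;H^{-1})$. If
\[
\langle\partial_tW-\kappa\Delta W,W\rangle\le\int h|W|^2+g\|\nabla W\|
\]
for some $h=h(t,x)$ and $g=g(t)$, then
\[
\frac{d}{dt}\|W\|^2+\frac32\kappa\|\nabla W\|^2\le\frac C\kappa\big(\|h\|^2\|W\|^2+g^2\big).
\]
\end{lemma}

\begin{proof}
By Ladyzhenskaya's inequality, $\int h|W|^2\le C\|h\|\|W\|\|\nabla W\|$. The right side of the hypothesis is thus at most $\frac\kappa4\|\nabla W\|^2+\kappa^{-1}(C\|h\|\|W\|+g)^2$.
\end{proof}

%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:L4}}
%%%%%%%%%%%

We treat both systems at once. For the electron MHD, all terms containing $u$ are absent. Set
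\[
m(t)=\min\big\{\|\nabla B(t)\|^2,\ \|\tB(t)\|_\infty^2\big\}.
\]

\begin{proposition}\label{prop}
There is $c>0$ such that, if $K\geq K_0$, $T<T^*$ and $m\le c\eta^2$ on $[0,T]$, then for $t\in[0,T]$ we have \eqref{H2} and
\begin{subequations}\label{bounds}
\begin{gather}
\|\nabla B(t)\|^2\le\cH_1,\qquad\frac1\eta\int_0^t\|\nabla v\|^2\,d\tau\le2\cS,\label{H1}\\
\|\tB(t)\|_p\le\|\tB_0\|_p\,e^{Cp\cS}\qquad(4\le p<\infty).\label{Lp}
\end{gather}
\end{subequations}
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:basic} and Gr\"onwall's inequality four times.

\medskip
\noindent$\blacktriangleright$ \emph{$W=B+\omega$.} Adding the curl of \eqref{HMHD a} to \eqref{HMHD b} gives
\[
\partial_tW-\nu\Delta W+u\cdot\nabla W=W\cdot\nabla u+(\eta-\nu)\Delta B .
\]
We take $\kappa=\nu$, $h=|\nabla u|$ and $g=|\nu-\eta|\|\nabla B\|$. With \eqref{energy}, this yields $\nu\int_0^t\|\nabla W\|^2\,d\tau\le\cE_2$. Since $\|\nabla^2u\|\le\|\nabla W\|+\|\nabla B\|$, we obtain from this and \eqref{energy}
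\begin{equation}\label{u}
\frac1\eta\int_0^t\|\nabla u\|^2\,d\tau\le\frac a2,\qquad\frac1\eta\int_0^t\|\nabla^2u\|^2\,d\tau\le3A .
\end{equation}

\medskip
\noindent$\blacktriangleright$ \emph{$W=\nabla B$.} By \eqref{HMHD b},
\[
\langle\partial_tW-\eta\Delta W,W\rangle=-\int(\partial_lu\cdot\nabla B)\cdot\partial_lB-\int(B\cdot\nabla u)\cdot\Delta B+I,\qquad I=\int\nabla\times(J\times B)\cdot\Delta B .
\]
From \eqref{cancel} we get $|I|\le C\|\nabla B\|\|\nabla^2B\|^2$. On the other hand, $\widetilde J=(\partial_2B^3,-\partial_1B^3)$ gives $J\cdot\nabla B^3=0$, so that
\[
I=\int(\tB\cdot\nabla J)\cdot\Delta B-\int(J\cdot\nabla\tB)\cdot\Delta\tB .
\]
By \eqref{transport}, $|I|\le C\|\tB\|_\infty\|\nabla^2B\|^2$. Hence $|I|\le C\sqrt m\,\|\nabla^2B\|^2$, and we may take $h=|\nabla u|$ and $g=C\|B\|_4\|\nabla u\|_4+C\sqrt m\,\|\nabla^2B\|$. We also have
\[
\|B\|_4^2\|\nabla u\|_4^2\le C\|B\|\|\nabla B\|\|\nabla u\|\|\nabla^2u\|\le C\|\nabla u\|^2\|\nabla B\|^2+C\cE_0\|\nabla^2u\|^2 .
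\]
For small $c$ the term $C\eta^{-1}m\|\nabla^2B\|^2$ is absorbed, and we are left with
\[
\frac d{dt}\|\nabla B\|^2+\eta\|\nabla^2B\|^2\le\frac C\eta\big(\|\nabla u\|^2\|\nabla B\|^2+\cE_0\|\nabla^2u\|^2\big).
\]
By \eqref{u},
\begin{equation}\label{H1 full}
\|\nabla B(t)\|^2+\eta\int_0^t\|\nabla^2B\|^2\,d\tau\le\cH_1 .
\end{equation}
Since $\|\nabla v\|\le\|\nabla u\|+\|\nabla^2B\|$, this and \eqref{u} prove \eqref{H1}.

\medskip
\noindent$\blacktriangleright$ \emph{$W=(B,\nabla B,\nabla^2B)$.} We differentiate \eqref{HMHD b} up to twice. At second order we write
\[
\partial_i\partial_j(u\cdot\nabla B-B\cdot\nabla u)=u\cdot\nabla\partial_i\partial_jB+\partial_iu\cdot\nabla\partial_jB+\partial_i\big(\partial_ju\cdot\nabla B-\partial_jB\cdot\nabla u-B\cdot\nabla\partial_ju\big)
\]
and integrate the last term by parts. Using $\|B\|_\infty+\|\nabla B\|_4\le C\|W\|$, and \eqref{cancel} for the Hall term, we may take
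\[
h=C|\nabla u|,\qquad g=C\|\nabla u\|_{H^1}\|W\|+C\|\nabla B\|_4\|W\|_4 .
\]
As $\|W\|_4^2\le C\|W\|\|\nabla W\|$, Young's inequality gives
\[
\frac d{dt}\|W\|^2+\eta\|\nabla W\|^2\le C\Big(\frac{\|\nabla u\|_{H^1}^2}{\eta}+\frac{\|\nabla B\|^2\|\nabla^2B\|^2}{\eta^3}\Big)\|W\|^2 .
\]
By \eqref{u} and \eqref{H1 full}, the time integral of the coefficient is at most $C(A+\cH_1^2/\eta^4)$. This proves \eqref{H2}.

\medskip
\noindent$\blacktriangleright$ \emph{$W=|\tB|^{p/2}$.} The function $y\mapsto|y|^{p/2}$ is convex and $C^2$, so \eqref{planar} gives
\[
\partial_tW-\eta\Delta W+v\cdot\nabla W\le\frac p2|\nabla v|\,W .
\]
Since $W\geq0$ and $\dv v=0$, we take $h=\frac p2|\nabla v|$ and $g=0$. Then
\[
\frac d{dt}\|\tB\|_p^p\le\frac{Cp^2}\eta\|\nabla v\|^2\|\tB\|_p^p,
\]
and \eqref{Lp} follows from \eqref{H1}.
\end{proof}

Now assume \eqref{small L4} with $\epsilon_0=(c/8)^3$. At any time at which \eqref{H2} and \eqref{bounds} hold, \eqref{GN2} with $p=4$ gives
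\[
m^3\le\min\big\{\cH_1^3,\ 64\|\tB\|_4^4\|\Delta\tB\|^2\big\}\le64\min\big\{\cH_1^3,\ \|\tB_0\|_4^4\,\cH_2\,e^{K\cS}\big\}\le\Big(\frac{c\eta^2}2\Big)^3 .
\]
These bounds hold trivially at $t=0$, and $m$ is continuous. By Proposition \ref{prop}, $m$ never reaches $c\eta^2$. Therefore \eqref{H2} and \eqref{bounds} hold on $[0,T^*)$.

It remains to bound $u$ in $H^2$. By \eqref{HMHD a}, Lemma \ref{lem:basic} applies to $W=\nabla^2u$ with $\kappa=\nu$, $h=C|\nabla u|$ and $g=C\|\nabla(J\times B)\|\le C\cH_2$. Thus
\[
\|\nabla^2u(t)\|^2\le\big(\|\nabla^2u_0\|^2+C\nu^{-1}\cH_2^2\,t\big)e^{C\cE_0/\nu^2}.
\]
Together with \eqref{energy} and \eqref{H2}, this shows that $T^*=\infty$. \qed

%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:main}}
%%%%%%%%%%%

If $J_0^3=0$, then $\tB_0=0$, Theorem \ref{thm:L4} applies, and $\tB\equiv0$ by \eqref{Lp}. Otherwise we put
\[
X(t)=\|J^3(t)\|^2,\qquad X_0=X(0),\qquad\delta=X_0/\cH_2\in(0,1],\qquad\theta=e^{-K\cS}.
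\]
Since $0\le1-\theta\le K\cS$, we have
\begin{equation}\label{Phi}
\Phi:=\cH_2\,\delta^\theta e^{1-\theta}=X_0(e/\delta)^{1-\theta}=X_0^\theta(e\cH_2)^{1-\theta}\le\Psi .
\end{equation}
We always have $K\cS\theta\le1$. If $K\cS\ge2$, then $3\theta\le1$, so $\min\{1,y\}\le y^{3\theta}$ for all $y>0$.

\subsection{Global existence}

We check \eqref{small L4}. If $K\cS\le2$, then $\cH_1\le2\eta^2/K$, which suffices for large $K_0$. If $K\cS\ge2$, we use $\cH_1\le\cH_2$ and $\|\tB_0\|_4^4\le C\cH_2^2\delta$. The left side of \eqref{small L4} is then at most
\[
C\cH_2^3\min\{1,\delta e^{K\cS}\}\le C\cH_2^3\,\delta^{3\theta}e^{3K\cS\theta}\le C\Phi^3\le C\epsilon^3\eta^6,
\]
which suffices for small $\epsilon$. So the solution is global, and it satisfies \eqref{H2} and \eqref{bounds} for all $t\ge0$.

\subsection{The bound of $J^3$}\label{sec:J}

We test \eqref{planar} with $-\Delta\tB$ and use \eqref{transport}:
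\[
\frac12X'+\eta\|\Delta\tB\|^2\le2\|\tB\|_\infty\|\nabla v\|\|\Delta\tB\|,\qquad\text{so}\qquad X'\le\frac2\eta\|\tB\|_\infty^2\|\nabla v\|^2 .
\]
By \eqref{GN1}, $\|\tB_0\|_p^2\le Cp\,\cH_2\,\delta^{1-2/p}$. Hence \eqref{GN2}, \eqref{Lp} and \eqref{H2} give
\[
\|\tB(t)\|_\infty^2\le Cp\,X_0\,\delta^{-4/(p+2)}e^{Cp\cS}.
\]
Integrating in time with \eqref{H1}, we find that for all $t\ge0$ and $p\ge4$
\begin{equation}\label{X}
X(t)\le X_0\big(1+Cp\cS\,e^{Cp\cS}\,\delta^{-4/(p+2)}\big).
\end{equation}
It remains to choose $p$. In both cases below we use $1+ye^y\le e^{2y}$ and take $K_0$ large.

\medskip
\noindent$\blacktriangleright$ If $K\cS\ge2$, we take $p=4$, so that $X\le\cH_2\,\delta^{1/3}e^{C\cS}$. Since also $X\le\cH_2$ and $3C\cS\theta\le3C/K\le1-\theta$,
\[
X(t)\le\cH_2\min\{1,\delta^{1/3}e^{C\cS}\}\le\cH_2\,\delta^\theta e^{3C\cS\theta}\le\Phi .
\]

\noindent$\blacktriangleright$ If $K\cS\le2$, we take $p=4\ln(e/\delta)$, so that $\delta^{-4/(p+2)}\le e$. Since $1-\theta\ge K\cS/3$ in this range,
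\[
X(t)\le X_0(e/\delta)^{C\cS}\le X_0(e/\delta)^{1-\theta}=\Phi .
\]
In view of \eqref{Phi}, this proves \eqref{J bound} and Theorem \ref{thm:main}. \qed

\end{document}
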